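\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Undamped Vortex Ring Oscillations in Trapped Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Gross-Pitaevskii equation with a harmonic trap has exactly periodic solutions in which a single vortex ring oscillates about its equilibrium position. The result holds for every rational trap aspect ratio and almost every sufficiently large interaction strength $g$. We make no filament or hydrodynamic approximation, and the motion persists for all time despite its coupling to sound. The period obeys the law $T\propto g^{2/5}/\ln g$ proposed by Reichl and Mueller, with the coefficient predicted by hydrodynamics and a relative error of order $1/\ln g$. This law previously rested on simulations and formal asymptotics. The oscillations we construct have small but nonzero amplitude.
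\end{abstract}
\maketitle

\section{Introduction}

Reichl and Mueller \cite{rm}, prompted by the slow defects seen by Yefsah et al.\ \cite{yefsah}, simulated vortex rings in an elongated condensate. They found oscillations much slower than the trap frequency, and argued that the period grows as $g^{2/5}/\ln g$ with the interaction strength. The experimental defect was later identified as a solitonic vortex \cite{ku}, but the ring problem developed independently. Pitaevskii \cite{pit} computed the period to logarithmic accuracy from hydrodynamics, in agreement with the filament model of Horng et al.\ \cite{horng}. The normal modes and their parametric resonances have also been studied \cite{ticknor,ruban}.

The reduced models behind these formulas omit sound, and the simulations cover a finite time. Neither shows that the Gross-Pitaevskii (GP) equation itself has a periodic ring motion. Here we prove that it does, and we prove the asymptotic law for the period. The leading coefficient is that of Refs.~\cite{pit,horng}. What is new is its proof for solutions of the full equation that repeat exactly for all time.

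The closest rigorous results are of other kinds. Stationary rings in a potential were constructed by Wei, Yang and Lin \cite{wei}. Jerrard and Smets \cite{js} derived the motion of planar vortices in a trap, for at most of order $\ln\ln\mu$ cycles at chemical potential $\mu$. Del Pino et al.\ \cite{dpjmw} recently constructed moving filaments in an untrapped gas over bounded time intervals. The periodic vortex solutions of Ref.~\cite{venk} are steady in a rotating frame, which is impossible for an oscillating ring. Periodic leapfrogging rings have been found for the incompressible Euler equations \cite{ghh}, which have no sound. KAM theory for the multidimensional trap \cite{lqs} treats weak nonlinearity and uses an added linear term as a parameter. To our knowledge, no exactly periodic ring oscillation of the trapped GP equation was known.

\section{Physics of Vortex Rings}

In axial trap units, where the trap period is $T_z=2\pi$, the equation studied in Ref.~\cite{rm} is
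\begin{equation}
i\partial_t\psi=\hat H\psi+|\psi|^2\psi,\qquad \hat H=\tfrac12(-\nabla^2+V),\qquad V=\lambda^2r^2+z^2,\qquad \int|\psi|^2d^3x=g. \label{gp}
\end{equation}
We have moved $g$ into the normalization. All functions below are axisymmetric.

The semiclassical picture \cite{jackson,pit} serves only as motivation. With lengths in units of $\sqrt{2\mu}$, a thin ring at $(r,z)$ has energy proportional to $w_0\ln\mu$, where $w_0=r(1-V)$. It moves along the level curves of $w_0$. These surround the maximum
\begin{equation}
a_*=\Big(\frac1{\sqrt3\,\lambda},0\Big),\qquad \partial_r^2\ln w_0(a_*)=-9\lambda^2,\qquad \partial_z^2\ln w_0(a_*)=-3. \label{max}
\end{equation}
Because the equilibrium is an energy maximum, conservation laws do not protect the oscillation. Moreover, its harmonics $k\Omega$ generically come arbitrarily close to the frequencies of the other modes of the cloud. An exact solution has to avoid infinitely many such resonances. The following theorem shows that this is possible.

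\medskip\noindent\textbf{Theorem.} \emph{Fix a rational $\lambda>0$. For almost every sufficiently large $g$ there is a sequence of amplitudes $A\to0$, $A>0$, for which Eq.~(\ref{gp}) has a solution $\psi$ with the following properties.}

\emph{(i) For some $\mu$, the function $e^{i\mu t}\psi$ is exactly periodic in $t$. Its minimal period $T$ satisfies}
\begin{equation}
\frac{T}{T_z}=\frac{4\mu}{3\sqrt3\,\lambda\ln\mu}\Big[1+O\Big(\frac1{\ln\mu}\Big)\Big]
=\frac{5}{3\sqrt3\,\lambda}\,\frac{(15\lambda^2g/4\pi)^{2/5}}{\ln g}\Big[1+O\Big(\frac1{\ln g}\Big)\Big]. \label{period}
\end{equation}

\emph{(ii) At every time, the zero set of $\psi$ in the bulk $\{V\le0.99\times2\mu\}$ is one singly quantized ring. Its radius and height are}
\begin{equation}
R(t)=R_0+A\cos\frac{2\pi t}T+O(A^2),\qquad Z(t)=\Lambda A\sin\frac{2\pi t}T+O(A^2). \label{orbit}
\end{equation}
\emph{Here $R_0=\sqrt{2\mu/3\lambda^2}\,[1+O(1/\ln g)]$, and $\Lambda\to\sqrt3\,\lambda$ as $g\to\infty$. The constants in $O(A^2)$ depend on $g$.}
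\medskip

The aspect ratios $4$ and $6.2$ used in Ref.~\cite{rm} are both covered. In Secs.~\ref{stat} and \ref{mode} we construct the stationary ring and isolate its slow mode. In Sec.~\ref{nonlin} we continue that mode to nonzero amplitude.

\section{Analytical Results}

\subsection{Scaling and Basic Estimates}

Let $\mathcal H$ be the real Hilbert space of $L^2$ functions with $F(r,-z)=\overline{F(r,z)}$. Let $X\subset\mathcal H$ be the domain of $\hat H^2$. It is an algebra, and its norm controls the $C^2$ norm and $\sup\langle x\rangle^2|F|$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $u\cdot v=\mathrm{Re}\,\bar uv$, and $|\cdot|_s$ for the $L^s(\mathbb R^3)$ norm.

Until Sec.~\ref{nonlin} we measure lengths in units of $\sqrt{2\mu}$ and set
\[
\epsilon=1/(2\mu),\qquad L=\ln(1/\epsilon),\qquad \tau=\epsilon t/2 .
\]
Let $\eta$ be the positive solution of $\epsilon^2\nabla^2\eta=(V-1+\eta^2)\eta$. As in Ref.~\cite{lm}, we put $\psi=\sqrt\mu\,e^{-i\mu t}\eta v$ and obtain
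\begin{equation}
i\partial_\tau v=E'(v)=-\mathcal Dv+\epsilon^{-2}\eta^2(|v|^2-1)v,\qquad
E=\int w\Big[\frac{|\nabla v|^2}2+\frac{\eta^2(1-|v|^2)^2}{4\epsilon^2}\Big].
\end{equation}
Here $w=r\eta^2$ and $\mathcal D=w^{-1}\nabla\cdot w\nabla$, and integrals are over the $(r,z)$ half-plane. Perturbations $h$ of $v$ are taken with $\eta h$ in the form domain of $\hat H$.

\emph{The ground state.} We use the standard Thomas-Fermi estimates
\[
\eta\le1,\qquad |\eta-(1-V)_+^{1/2}|\le C\epsilon^{1/3},
\]
and $\eta^2=1-V+O(\epsilon^2)$, with all derivatives, on compact subsets of $\{V<1\}$. They follow by comparison on balls of radius $\epsilon^{2/3}$ and by differentiating the equation (cf.\ Ref.~\cite{im}).

The function $\eta$ is also log-concave, by the splitting argument of Ref.~\cite{bl}. Indeed, $\eta$ is the imaginary-time limit of a Gaussian. The heat step preserves log-concavity. So does the reaction step, which maps $\eta^{-2}$ to $e^{2(V-1)t}\eta^{-2}+2\int_0^te^{2(V-1)s}ds$, a sum of log-convex functions.

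Let $\langle F\rangle$ be the mean of $F$ on a small fixed ball at the origin. For $2\le s\le6$ and $\delta\ge\epsilon^{1/3}$,
\begin{equation}
|\eta(F-\langle F\rangle)|_s\le C|\eta\nabla F|_2,\qquad
\|\eta F\|_{L^2(V>1-\delta)}\le C\delta^{1/3}\big(|\eta\nabla F|_2+|\langle F\rangle|\big). \label{sob}
\end{equation}
To see this, note that the sets $\{\eta^2>t,\ V<4\}$ with $t<1/2$ are convex and bounded, and contain a fixed ball. The Poincar\'e-Sobolev inequality therefore holds uniformly on them. Integrating over $t$ and using Minkowski's inequality gives the first bound on $\{V<4\}$. H\"older's inequality then gives the second on $\{|V-1|<\delta\}$. The exterior is handled by inserting a cutoff into the three-dimensional identity
\[
\int\eta^2|\nabla F|^2=\int|\nabla(\eta F)|^2+\epsilon^{-2}\int(V-1+\eta^2)\eta^2F^2 .
\]
The same identity gives $\|\eta\|_{L^2(V>2)}\le C\epsilon$.

\emph{The planar vortex.} Let $U(y)=f_0(|y|)e^{i\arg y}$ be the unit vortex, $\nabla^2U=(|U|^2-1)U$. The functions $1-f_0$, $f_0'$ and $f_0''$ decay as $|y|^{-2}$, $|y|^{-3}$ and $|y|^{-4}$. Define
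\[
Q_U(\varphi)=\int|\nabla\varphi|^2+(|U|^2-1)|\varphi|^2+2(U\cdot\varphi)^2,
\]
\[
\ell_0(\varphi)=\int_{R_1/2<|y|<R_1}\mathrm{Im}\frac\varphi U,\qquad
\ell_j(\varphi)=\int_{|y|<R_1}\partial_jU\cdot\varphi\quad(j=1,2).
\]
Chiron and Pacherie \cite[Prop.~1.3]{cp}, building on Ref.~\cite{dfk}, proved that there are $R_1,c>0$ with the following property. If $\varphi=U(p+iq)\in C_c^\infty(\mathbb R^2\setminus0)$ and $\ell_0(\varphi)=\ell_1(\varphi)=\ell_2(\varphi)=0$, then
\begin{equation}
Q_U(\varphi)\ge c\Big[\|\varphi\|^2_{H^1(|y|<10)}+\int_{|y|>5}\big(|\nabla p|^2+|\nabla q|^2+p^2\big)\Big]. \label{planar}
\end{equation}
Logarithmic cutoffs extend $Q_U$ and this inequality to all $\varphi$ for which the right side is finite.

\subsection{The Stationary Ring}\label{stat}

\emph{Trial state.} Let $a=(a_r,0)$ range over a short segment centered on $a_*$. Let $\zeta$ be a cutoff, even in $z$, equal to one near the segment, and supported in a disk $\mathcal N$ compactly contained in $\{V<1,\,r>0\}$. Put $\rho=|x-a|$ and $y=\eta(a)(x-a)/\epsilon$.

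Choose a phase $\phi$, odd in $z$ and smooth off the ring, which equals $\arg(x-a)$ on $\mathcal N$ and is constant outside a compact subset of $\{V<1\}$. By Eq.~(\ref{sob}) and the Lax-Milgram theorem there is an odd $\vartheta$, with $|\eta\nabla\vartheta|_2\le C$, such that $\theta=\phi+\vartheta$ satisfies $\mathcal D\theta=0$. Since $\mathcal D\phi=O(1/\rho)$, interior estimates give $|\nabla\vartheta|\le C\rho^{-\kappa}$ near $a$ for any $\kappa>0$.

The gradient is also uniformly bounded away from $a$. Where $\phi$ is constant, Bochner's formula and log-concavity give $\mathcal D|\nabla\vartheta|\ge0$. For large fixed $C$, the function $(|\nabla\vartheta|-C)_+$ there extends by zero to a subsolution in $L^2(\eta^2d^3x)$. It vanishes by Caccioppoli's inequality.

Our trial state is $v_0=fe^{i\theta}$, with $f=1+\zeta[f_0(|y|)-1]$. Its error is $E'(v_0)=(\mathcal A-i\mathcal C)v_0$, where
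\[
\mathcal A=-\mathcal Df/f+|\nabla\theta|^2+\epsilon^{-2}\eta^2(f^2-1),\qquad \mathcal C=2\nabla f\cdot\nabla\theta/f .
\]
Near $a$ we have $\nabla f\cdot\nabla\phi=0$, and subtracting the equation for $f_0$ leaves
\[
\mathcal A=-\nabla\ln w\cdot\nabla f/f+2\nabla\phi\cdot\nabla\vartheta+|\nabla\vartheta|^2+\epsilon^{-2}[\eta^2-\eta(a)^2](f^2-1).
\]
Therefore
\begin{equation}
|\mathcal A|\le C(1+\rho^{-1-\kappa}),\qquad |\mathcal C|\le C\rho^{-1-\kappa}\epsilon^2/(\rho+\epsilon)^2. \label{err}
\end{equation}

For a perturbation $h=v_0(p+iq)$, define
\[
\|h\|^2=\int_{\rho<2\epsilon}w\big(|\nabla h|^2+\epsilon^{-2}|h|^2\big)+\int_{\rho>\epsilon}w\big(|\nabla p|^2+|\nabla q|^2+\epsilon^{-2}\eta^2p^2\big).
\]
Extend $p$ and $q$ across the core with comparable Dirichlet energy. Equation~(\ref{sob}) and the planar logarithmic Hardy inequality then give, for $2\le s\le6$,
\begin{equation}
\epsilon^{-1}|\eta^2fp|_2+|\eta(h-i\langle q\rangle v_0)|_s+L^{-1/2}|\langle q\rangle|+L^{-1}\Big\|\frac{h}{\rho+\epsilon}\Big\|_{L^2(\mathcal N)}\le C\|h\|. \label{norms}
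\end{equation}
Now $E'(v_0)h=\int wf^2(\mathcal Ap-\mathcal Cq)$. We estimate $\mathcal A$ with the first term of Eq.~(\ref{norms}) on $\{V<2\}$, and with $\|\eta\|_{L^2(V>2)}\le C\epsilon$ outside. We estimate $\mathcal C$ with the last term. Since $\kappa$ is arbitrary, logarithms can be absorbed, and
\begin{equation}
|E'(v_0)h|\le C\epsilon^{1-\kappa}\|h\|. \label{res}
\end{equation}

\emph{Treating the phase nonlinearly.} The error (\ref{res}) is slightly too large for an additive correction. Following the spirit of Ref.~\cite{dkm}, we exponentiate the slowly varying part of the phase.

Let $\delta=\epsilon^b$, with $b>0$ small and fixed. Define $\alpha=Sh$ by mollifying $q$ on a small multiple of the scale $\delta$ and multiplying by a cutoff. The cutoff is even in $z$, equals one on $\{V<1-2\delta,\ \rho>2\delta\}$, and is supported in $\{V<1-\delta,\ \rho>\delta\}$. Put
\[
\tilde h=h-i\alpha v_0,\qquad v(h)=e^{i\alpha}(v_0+\tilde h),\qquad \mathcal E(h)=E(v(h)).
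\]

Where the cutoff equals one, $\eta^2\ge c\delta$ and $\eta$ is comparable on mollification balls. That region contributes $O(\delta+\epsilon\delta^{-1/2})\|h\|$ to $|\eta\tilde h|_2$. By Eqs.~(\ref{sob}) and (\ref{norms}), the rest contributes $O(\delta^{1/3}\sqrt L)\|h\|$. Also $|\eta\alpha|_6+|\eta\tilde h|_6\le C\sqrt L\|h\|$. Interpolating, we find for small $b$ and some $\beta\in(0,1/8)$ that
\begin{equation}
|\eta\tilde h|_s\le\epsilon^\beta\|h\|\quad(2\le s\le5),\qquad \|\alpha\|_{C^1}\le\epsilon^{-1/8}\|h\|,\qquad |\eta\nabla\tilde h|_2\le\epsilon^{-1/4}\|h\|. \label{gain}
\end{equation}
We now fix $\kappa=\beta/2$.

With $j(u)=\mathrm{Im}\,\bar u\nabla u$, the energy is the quartic polynomial
\[
\mathcal E(h)=E(v_0+\tilde h)+\int w\big[\nabla\alpha\cdot j(v_0+\tilde h)+\tfrac12|\nabla\alpha|^2|v_0+\tilde h|^2\big].
\]
Its largest cubic and quartic terms are $\epsilon^{-2}\int w\eta^2[(v_0\cdot h)|\tilde h|^2+|\tilde h|^4/4]$. By Eqs.~(\ref{norms}) and (\ref{gain}), its cubic and quartic parts have norms $O(\epsilon^{2\beta-1})$ and $O(\epsilon^{4\beta-2})$.

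Define
\[
Q_0(h)=E''(v_0)[h,h]-\int wf^2[\mathcal A(p^2+q^2)+2\mathcal Cpq].
\]
Expanding $v(h)$ to second order gives
\[
\mathcal E''(0)[h,h]=Q_0(h)+\int wf^2\big[\mathcal A\big(p^2+(q-\alpha)^2\big)+2\mathcal Cp(q-\alpha)\big].
\]
The last integral is $O(\epsilon^{2\beta})\|h\|^2$, by Eq.~(\ref{gain}) and because $\rho^{-1-\kappa}\in L^{5/3}(\mathcal N)$. Hence
\begin{equation}
\mathcal E''(h)=Q_0+o(1)\qquad\text{uniformly for }\|h\|=O(\epsilon^{1-\kappa}). \label{hess}
\end{equation}

\emph{Coercivity.} Regard the $\ell_j$ as functionals of $h$ through the variable $y$. We claim that
\begin{equation}
Q_0(h)\ge c\|h\|^2\qquad\text{if }\ell_0(h)=\ell_1(h)=\ell_2(h)=0. \label{coer}
\end{equation}
Integrate by parts on $\rho>\epsilon$. This leaves a boundary term containing no derivatives of $h$, and turns the density of $Q_0$ in that region into
\[
wf^2\big[|\nabla p|^2+|\nabla q|^2+4p\nabla\theta\cdot\nabla q+2\epsilon^{-2}\eta^2f^2p^2\big].
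\]
The cross term is at most $|\nabla q|^2/2+8|\nabla\theta|^2p^2$ in size. Since $|\nabla\theta|\le C(1+1/\rho)$ and $|fp|\le|\tilde h|$,
\begin{equation}
\int_{|y|>R}wf^2|\nabla\theta|^2p^2\le\big(CR^{-2}+o(1)\big)\|h\|^2 . \label{tail}
\end{equation}
Thus $Q_0$ is bounded, and for large fixed $R$ we have $Q_0(h)\ge c\|h\|^2-C\int_{|y|<R}|h|^2dy$.

Suppose that Eq.~(\ref{coer}) fails along a sequence with $\epsilon\to0$ and $\|h\|=1$. In the variable $y$, a subsequence converges weakly to some $\varphi$, which is nonzero by the last inequality. Weak lower semicontinuity on disks, together with Eq.~(\ref{tail}), gives $Q_U(\varphi)\le0$. This contradicts Eq.~(\ref{planar}).

\emph{The solution.} On $\mathcal H$ the functionals $\ell_0$ and $\ell_2$ vanish by symmetry. By Eqs.~(\ref{res}), (\ref{hess}) and (\ref{coer}), $\mathcal E$ is strictly convex on a ball of radius $C\epsilon^{1-\kappa}$ in $\mathcal H\cap\ker\ell_1$, and has a unique interior critical point $h$ there. It depends continuously on $(a,\epsilon)$. From now on $v$, $\alpha$ and $\tilde h$ refer to this point.

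The derivative of the parametrization is $\varphi\mapsto e^{i\alpha}[\varphi+i(S\varphi)\tilde h]$. The second term has norm $O(\sqrt L\,\epsilon^{\beta-\kappa})\|\varphi\|$ and vanishes in the core. The derivative is therefore invertible, and $E'(v)=\gamma\ell_1$ for a multiplier $\gamma(a,\epsilon)$.

Equations~(\ref{norms}) and (\ref{gain}) give
\[
\|v-v_0\|_{H^1(\mathcal N)}\le\epsilon^{1/2},\qquad |\eta^2(|v|^2-f^2)|_2\le C\epsilon^{2-\kappa}.
\]
For smooth $F$ supported in $\mathcal N$, it follows that
\begin{equation}
\int F\,\partial_iv\cdot\partial_jv=\pi LF(a)\delta_{ij}+O(1),\qquad \|1-|v|^2\|_{L^2(\mathcal N)}\le C\epsilon,\qquad \|\nabla v\|_{L^{6/5}(\mathcal N)}\le C. \label{stress}
\end{equation}
Testing with $\zeta\partial_rv$ and integrating by parts, we find
\[
\gamma\,\ell_1(\partial_rv)=-\tfrac12\int\partial_r(w\zeta)|\nabla v|^2+O(1)=-\pi L\,\partial_rw(a)+O(1).
\]
Here $\ell_1(\partial_rv)>0$, because $v\to U$ in $H^1_{\rm loc}(y)$. So $\gamma$ has opposite signs at the ends of the segment. Each zero of $\gamma$ gives an exact stationary state, and has $a-a_*=O(1/L)$.

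For such a state the maximum principle gives $|\eta v|\le1$, so $|\nabla v|\le C/\epsilon$ on compact subsets of $\{V<1\}$. If $\big||v|^2-f^2\big|=d$ at a point of such a set, the $L^2$ bound above forces $d^5\epsilon^3\le C\epsilon^{4-2\kappa}$. Thus $|v|-f\to0$ uniformly there. Elliptic estimates also give $v\to U$ in $C^1_{\rm loc}(y)$. The bulk therefore contains exactly one zero. It is nondegenerate, has unit winding, and lies on $z=0$ within $o(\epsilon)$ of $a$.

The corresponding state $\Psi$ of Eq.~(\ref{gp}) has norm
\begin{equation}
g_s=\frac{4\pi}{15\lambda^2}(2\mu)^{5/2}\big[1+O(\epsilon^{1/3})\big]. \label{gs}
\end{equation}

\subsection{Period of Small Oscillations}\label{mode}

Let $\mathcal L$ be the linearization of $E'$ at the stationary state $v$, and let $Q$ be its bilinear form. Since $v$ is a critical point, Eq.~(\ref{hess}) gives
\[
Q(e^{i\alpha}\varphi,e^{i\alpha}\varphi)=Q_0(\varphi)+o(\|\varphi\|^2).
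\]
The two directions not controlled by this and by gauge invariance are the translations $Z_j=\zeta\partial_jv$, $j=r,z$. They satisfy
\begin{equation}
Q(Z_j,Z_j)=\pi Lw(a)\,\partial_j^2\ln w(a)+O(1),\qquad |Q(Z_j,e^{i\alpha}\varphi)|\le C\|\varphi\|. \label{QZ}
\end{equation}

To prove this, differentiate the stationary equation:
\begin{equation}
\mathcal L\partial_jv=\nabla\partial_j\ln w\cdot\nabla v+\epsilon^{-2}(\partial_j\eta^2)(1-|v|^2)v. \label{diff}
\end{equation}
We have $Q(Z_j,Z_j)=\int w\zeta^2\partial_jv\cdot\mathcal L\partial_jv+\int w|\nabla\zeta|^2|\partial_jv|^2$. By Eq.~(\ref{stress}), the first term of Eq.~(\ref{diff}) gives the stated logarithm. The second is $O(1)$ after writing $(1-|v|^2)v\cdot\partial_jv=-\frac14\partial_j(1-|v|^2)^2$ and integrating by parts.

For the second estimate, use $\mathcal L(iv)=0$ to replace $e^{i\alpha}\varphi$ by $h'=e^{i\alpha}\varphi-i\langle q\rangle v$, where $q$ is the phase part of $\varphi$. By Eqs.~(\ref{norms}) and (\ref{gain}),
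\[
\|h'\|_{L^6(\mathcal N)}+\epsilon^{-1}\|v\cdot h'\|_{L^2(\mathcal N)}+\|h'\|_{H^1({\rm supp}\nabla\zeta)}\le C\|\varphi\|.
\]
With Eq.~(\ref{stress}), these three norms bound, respectively, the two terms of Eq.~(\ref{diff}) and the commutator with $\zeta$.

We also need the symplectic form $\Sigma(h_2,h_1)=\int w\,(ih_2)\cdot h_1$. It obeys
\begin{equation}
\begin{gathered}
\Sigma(Z_z,Z_r)=-\pi w(a)+O(\epsilon^{\beta/2}),\qquad |\Sigma(Z_j,e^{i\alpha}\varphi)|\le C\epsilon^{\beta/2}\|\varphi\|,\\
|\Sigma(\varphi_2,\varphi_1)|\le C\epsilon^{\beta/2}\|\varphi_1\|\|\varphi_2\|.
\end{gathered}\label{Sig}
\end{equation}
In the first two estimates we may replace $v$ by $v_0$ and $\alpha$ by zero, with error $O(\epsilon^{1/2}\sqrt L)$. The first is then the Jacobian of a unit vortex. The integrand of the second is $w\zeta(fq\,\partial_jf-f^2p\,\partial_j\theta)$, which is controlled by Eq.~(\ref{norms}). The integrand of the third is $wf^2(p_2q_1-q_2p_1)$, and $|\eta fp|_2\le\epsilon^\beta\|\varphi\|$ by Eq.~(\ref{gain}).

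Consider a mode $h_1\cos\nu\tau+h_2\sin\nu\tau$, with $h_1\in\mathcal H$ and $h_2\in i\mathcal H$. It satisfies $\mathcal Lh_1=i\nu h_2$ and $\mathcal Lh_2=-i\nu h_1$. Equivalently, it is a critical point of
\[
Q(h_1,h_1)+Q(h_2,h_2)-2\nu\Sigma(h_2,h_1).
\]
For $\nu\ne0$, the component $c_0\,iv$ of $h_2$ acts as a Lagrange multiplier for the constraint $\int w\,v\cdot h_1=0$. We impose this constraint and drop that component.

Integration by parts gives $\int w\,v\cdot Z_r=O(\epsilon)$. We make $Z_r$ satisfy the constraint by adding an $O(\epsilon)$ multiple of $\zeta_0v$, where $\zeta_0\ge0$ is a fixed even bump in the bulk, away from the core. This correction has norm $O(1)$, so Eqs.~(\ref{QZ}) and (\ref{Sig}) still hold. We can then write
\[
h_1=s_1Z_r+e^{i\alpha}\varphi_1,\qquad h_2=s_2Z_z+e^{i\alpha}\varphi_2,
\]
with $\varphi_1$ and $\varphi_2$ annihilated by all three $\ell_j$.

Fix any $M$, take $\epsilon$ small depending on $M$, and let $0<\nu\le ML$. By Eqs.~(\ref{coer}) and (\ref{Sig}) the form is coercive in $(\varphi_1,\varphi_2)$. These variables can be eliminated, with $\|\varphi_j\|\le C|s|$. Using Eqs.~(\ref{max}) and (\ref{QZ}), the remaining equation is $\mathsf M(\nu)s=0$, where
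\begin{equation}
\mathsf M=\pi w(a)\begin{pmatrix}-9\lambda^2L&\nu\\ \nu&-3L\end{pmatrix}+O(1),\qquad
\partial_\nu\mathsf M=\pi w(a)\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(1). \label{M}
\end{equation}
For $M\ge6\lambda$, the determinant has exactly one zero in this range. The zero is simple and lies at $\nu=3\sqrt3\,\lambda L+O(1)$. The mode has $s_2/s_1\to\sqrt3\,\lambda$ and $\Sigma(h_2,h_1)<0$. The same elimination at $\nu=0$, without the constraint, shows that $\mathcal L$ is invertible on $\mathcal H$.

This mode moves the ring. Testing its equation with $\zeta_0v$ gives $|c_0|\le C|s|/\epsilon$, so its right sides are negligible on the core scale. Elliptic estimates then show that $\epsilon h_1$ and $\epsilon h_2$, with the gauge component removed, approach $\eta(a)s_1\partial_1U$ and $\eta(a)s_2\partial_2U$ locally uniformly in $y$. The zero is displaced by $-(s_1\cos\nu\tau,\,s_2\sin\nu\tau)[1+o(1)]$.

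Next we select one branch. Since $\gamma$ changes sign, any two small values of $\epsilon$ are joined by a connected set of zeros of $\gamma(a,\epsilon)$. All the corresponding solutions are nondegenerate, so this set lies on one analytic curve parametrized by $\epsilon$. At a fixed $\epsilon$ these solutions are isolated and form a compact set, so there are finitely many. One curve therefore extends to $\epsilon\to0$. We call it $\Psi_\mu\in X$, for $\mu>\mu_0$.

In the original units, the Bogoliubov operator on $\mathcal H\times\mathcal H$ is
\[
\mathcal B(\mu,\Omega)(e_+,e_-)=\Big((\hat H-\mu+2|\Psi_\mu|^2\mp\Omega)e_\pm+\Psi_\mu^2\bar e_\mp\Big)_\pm .
\]
We have shown that it has a one-dimensional kernel, spanned by $e=(e_+,e_-)$ with $|e_+|_2<|e_-|_2$, at the frequency
\begin{equation}
\omega(\mu)=\frac{\epsilon\nu}2=\frac{3\sqrt3\,\lambda}{4\mu}\big[\ln\mu+O(1)\big]. \label{omega}
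\end{equation}
By simplicity, $\omega$ and $e$ are analytic in $\mu$. We normalize $e$ to give unit radial displacement.

For each $k\ge2$, taking $M=6k\lambda$ shows that $\mathcal B(\mu,k\omega)$ is invertible at large $\mu$. By the analytic Fredholm theorem it is invertible for all $\mu>\mu_0$ outside a discrete set.

\subsection{Ring Dynamics at Nonzero Amplitude}\label{nonlin}

We now return to the original units and seek
\[
\psi=e^{-i\mu t}\sum_k\psi_ke^{-ik\Omega t},\qquad \psi_k=\Psi_\mu\delta_{k0}+h_k\in X .
\]
The equations are
\begin{equation}
D_k\psi_k+\sum_{k_1-k_2+k_3=k}\psi_{k_1}\bar\psi_{k_2}\psi_{k_3}=0,\qquad D_k=\hat H-\mu-k\Omega. \label{four}
\end{equation}
For a space $Y$, let $\ell_s(Y)$ have norm $\sum_k(1+|k|)^s\|h_k\|_Y$.

Fix a compact interval $J$ of chemical potentials on which $\omega'\ne0$. We take $\|h\|_{\ell_s(X)}\le1$ and $\Omega$ near $\omega(\mu)$, and split the harmonics at a large integer $K$. Constants may now depend on $J$, but not on $K$ unless we say so.

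We use the separation of resonant harmonics, as in Ref.~\cite{cw}, and a smooth Feshbach reduction \cite{bcfs}. A paraproduct lets us use the ordinary implicit function theorem in place of a Nash-Moser iteration, an idea taken from Refs.~\cite{delort,as}.

\emph{High modes couple weakly to the cloud.} Let $\sigma=\langle x\rangle^{-2}$, and let $P_E$ be an eigenprojection of $\hat H$. We need the local smoothing bound
\begin{equation}
\|\sigma P_E\|\le CE^{-1/4}. \label{smooth}
\end{equation}
For a normalized eigenfunction $u$, the virial identity with multiplier $\nabla\langle x\rangle$ reads
\[
\int\nabla\bar u\cdot{\rm Hess}\langle x\rangle\,\nabla u=\int\Big(\tfrac14\nabla^4\langle x\rangle+\tfrac12\nabla\langle x\rangle\cdot\nabla V\Big)|u|^2\le CE^{1/2}.
\]
Since ${\rm Hess}\langle x\rangle\ge\langle x\rangle^{-3}$, this bounds $|\sigma\nabla u|_2^2$ by $CE^{1/2}$. Multiplying the eigenvalue equation by $\sigma^2\bar u$ gives $E|\sigma u|_2^2\le CE^{1/2}$, which is Eq.~(\ref{smooth}).

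Because $\lambda$ is rational, the spectrum of $\hat H$ lies in a lattice $E_0+d\,\mathbb Z$. Let $\chi_*$ be a smooth even cutoff, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $|k|>K$, set
\[
\chi_k=\chi_*(|k|^{1/4}D_k),\qquad G_k=(1-\chi_k^2)D_k^{-1}.
\]
For $k<-K$ we have $\chi_k=0$. Summing Eq.~(\ref{smooth}) over the lattice gives
\begin{equation}
\|\sigma\chi_k\|+\|\sigma G_k\sigma\|\le C|k|^{-1/4},\qquad \|\sigma\,\partial\chi_k\|+\|\sigma\,\partial G_k\,\sigma\|\le C|k|, \label{G}
\end{equation}
where $\partial$ is $\partial_\mu$ or $\partial_\Omega$.

\emph{Splitting the nonlinearity.} For $|k|,|k'|>K$, define
\[
W_{kk'}u=2\sum_{k_1-k_2=k-k'}\psi_{k_1}\bar\psi_{k_2}\,u+\sum_{k_1+k_2=k+k'}\psi_{k_1}\psi_{k_2}\,\bar u ,
\]
with both sums restricted to $|k_1|,|k_2|\le\min(|k|,|k'|)^{1/10}$. The operator $W$ is symmetric and changes $|k|$ by at most $2|k|^{1/10}$. It is bounded on $\ell_t({\rm dom}\,\hat H^j)$ for $j\le2$. Also $\sigma^{-1}W\sigma^{-1}$ is bounded on $\ell_t(\mathcal H)$.

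The high harmonics $h_>$ obey
\[
(D+W)h_>+R(h)=0,
\]
where $R$ collects the other terms of Eq.~(\ref{four}). Each of these terms has at least two nonzero indices. Either $|k|\le3K$, or the largest index has size at least $|k|/3$ and the second largest has size at least $c|k|^{1/10}$. Hence
\begin{equation}
R:\ \ell_s(X)\to\ell_{s+s/10}(X)\quad\text{is smooth, and}\quad R=O(\|h\|^2), \label{R}
\end{equation}
with constants depending on $K$.

\emph{A regularized inverse.} By Eq.~(\ref{G}), $WG$ gains a factor $|k|^{-1/4}$ on sequences in $\sigma\mathcal H$. So $1+WG$ is invertible for large $K$, for $t$ in any fixed range. Substitution shows that $(D+W)x=b$ is solved by
\begin{equation}
x=\chi\xi+Gu,\qquad u=(1+WG)^{-1}(b-W\chi\xi), \label{inv}
\end{equation}
provided that
\begin{equation}
\big[D+\chi(1+WG)^{-1}W\chi\big]\xi=\chi(1+WG)^{-1}b . \label{fesh}
\end{equation}
Write $\chi(1+WG)^{-1}W\chi=N+N'$, where
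\[
N=\sum_{j=0}^{19}\chi(-WG)^jW\chi,\qquad N'=\chi(-WG)^{20}(1+WG)^{-1}W\chi .
\]
The remainder $N'$ gains $|k|^{-5}$. The operator $N$ is symmetric, and connects only harmonics $k,k'>K$ with $|k-k'|\le Ck^{1/10}$. Put $F_k=D_k+N_{kk}$, and consider the conditions
\begin{align}
{\rm dist}(j\Omega,d\,\mathbb Z)&>2\max(K,j^8)^{-1/4}&&\text{for all }j\ge1,\label{c1}\\
{\rm dist}(0,{\rm spec}\,F_k)&\ge k^{-4}&&\text{for all }k>K.\label{c2}
\end{align}
If $\chi_k$ and $\chi_{k+j}$ are both nonzero, then ${\rm dist}(j\Omega,d\,\mathbb Z)\le2k^{-1/4}$. Condition (\ref{c1}) then forces $j>k^{1/8}$. Under that condition $N$ is exactly diagonal.

For all parameter values, define
\[
\Gamma_k=[1-\chi_*(k^4F_k)]F_k^{-1},\qquad \xi=(1+\Gamma N')^{-1}\,\Gamma\chi(1+WG)^{-1}b .
\]
This makes sense because $\|\Gamma_k\|\le Ck^4$, so that $\|\Gamma N'\|\le C/K$. Let $\mathcal Gb=x$ be given by Eq.~(\ref{inv}). When conditions (\ref{c1}) and (\ref{c2}) hold, $\Gamma_k=F_k^{-1}$ and Eq.~(\ref{fesh}) is satisfied. In that case $(D+W)\mathcal G=1$.

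The operator $\mathcal G$ loses only a fixed power of $|k|$. The formulas above first give such a bound in $\mathcal H$. Next, $u=b-Wx$, the map $\chi_k:\mathcal H\to X$ has norm $O(k^2)$, and $G_k$ gains one power of $\hat H$ at cost $O(|k|^{5/4})$. Two iterations give the bound in $X$.

Each of the first two derivatives of $\chi$, $G$ and $\Gamma$ with respect to $(h,\mu,\Omega)$ also costs a fixed power of $|k|$. For $\Gamma_k$ this follows by writing it as a Fourier integral of $e^{itF_k}$ and using Duhamel's formula. Thus $\mathcal G$ is a $C^1$ function of $(h,\mu,\Omega)$, with values in the bounded operators $\ell_{s+s_0}(X)\to\ell_s(X)$, where $s_0$ is independent of $s$ and $K$. We fix $s\ge10s_0$. By Eq.~(\ref{R}), the product $\mathcal GR$ then loses nothing.

\emph{Solving the regularized problem.} Remove from $J$ small neighborhoods of the finitely many points at which $\mathcal B(\mu,k\omega)$ is singular for some $2\le k\le K$. On the remaining compact set we solve Eq.~(\ref{four}) for $|k|\le K$, together with
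\[
h_>+\mathcal GR(h)=0 .
\]
As in Ref.~\cite{cr}, put $h=A(e+y)$, with $e$ placed in the harmonics $k=\pm1$ and $y\perp e$, and divide by $A$. At $A=0$ the solution is $y=0$, $\Omega=\omega$.

The derivative with respect to $(y,\Omega)$ is invertible there:
\begin{itemize}
\item For $|k|>K$ it is the identity.
\item For $k=0$ it is invertible by nondegeneracy.
\item For $2\le|k|\le K$ it is $\mathcal B(\mu,k\omega)$.
\item For $k=\pm1$ the variation of $\Omega$ supplies the missing direction, because $\langle e,\partial_\Omega\mathcal B\,e\rangle=|e_-|_2^2-|e_+|_2^2\ne0$.
\end{itemize}
The implicit function theorem gives a $C^1$ solution for all small $A$, with $h=Ae+O(A^2)$. As $A\to0$, the pair $(\Omega-\omega,h)$ tends to zero in $C^1$ as a function of $\mu$. We extend this pair to all of $J$ using a fixed smooth cutoff. On the part of $J$ where the cutoff is one, we have an exact solution of Eq.~(\ref{gp}) whenever conditions (\ref{c1}) and (\ref{c2}) hold.

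\emph{Most parameters are nonresonant.} For small $A$ we have $|\Omega'|\ge c>0$ on $J$. Condition (\ref{c1}) therefore fails on a set of measure at most
\[
C\sum_j\min(K^{-1/4},j^{-2})\le CK^{-1/8}.
\]
Along the solution, Eq.~(\ref{G}) gives $\|dN_{kk}/d\mu\|\le Ck^{3/4}$, so
\[
\frac{dF_k}{d\mu}=-(1+k\Omega')+O(k^{3/4}).
\]
Every ordered eigenvalue of $F_k$ is thus monotone in $\mu$, with slope at least $ck$ in size. Only $O(k^2)$ of them can approach zero, since that is the number of axisymmetric oscillator states with energy below $Ck$. Condition (\ref{c2}) therefore fails on a set of measure at most
\[
C\sum_{k>K}k^2\,k^{-4}\,k^{-1}\le CK^{-2}.
\]
We choose first $K$ large, then the removed neighborhoods small, and then $A$ small. This yields exact periodic solutions for all $\mu\in J$ outside a set of arbitrarily small measure.

\emph{Proof of the Theorem.} The functions $\omega(\mu)$ and $g_s(\mu)$ are analytic and nonconstant, and $g_s\to\infty$. Apart from a countable set, every large $g$ lies in some $g_s(J)$ with $\omega'g_s'\ne0$ on $J$.

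The conserved norm $\sum_k|\psi_k|_2^2$ tends to $g_s$ in $C^1(J)$ as $A\to0$. So, for all small $A$, the exact solutions realize every $g\in g_s(J)$ outside a set of arbitrarily small measure. Almost every such $g$ is therefore realized along a sequence $A\to0$.

Since $h=Ae+O(A^2)$ in $C^1$ in space, uniformly in time, the nondegenerate zero of $\Psi_\mu$ persists and follows Eq.~(\ref{orbit}). No other zero appears in the bulk. The first harmonic of $R(t)$ is nonzero, so the minimal period is $2\pi/\Omega$. Finally, $\Omega-\omega(\mu)\to0$ as $A\to0$, and Eqs.~(\ref{omega}) and (\ref{gs}) give Eq.~(\ref{period}). \hfill$\square$

\section{Conclusion}

We have shown that a vortex ring in a harmonic trap can oscillate forever, at a period that exceeds the trap period by a factor growing as $g^{2/5}/\ln g$. The ring does drive the other modes of the cloud, but for almost every large coupling there are amplitudes at which this response is itself periodic. Two features of the trap make this possible. Its highly excited states overlap weakly with the condensate, and at rational aspect ratio their energies lie on a lattice. Resonances with the harmonics of the ring are then narrow and widely separated.

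The result has several limitations. We do not estimate how large $g$ must be, or how large the amplitude can be. In particular, we do not reach the large excursions simulated in Ref.~\cite{rm}, for which the formal theory of Ref.~\cite{pit} remains the best description. We do not compute the constant accompanying $\ln g$, and the argument does not cover irrational aspect ratios. We also make no claim of stability. Rings in prolate traps are subject to bending instabilities \cite{horng,ticknor}, so the orbits found here should be easiest to observe in the mildly oblate traps where those instabilities are absent.

\end{document}
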